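\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\hypersetup{hidelinks}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Om}{\Omega}
\newcommand{\wOm}{\widetilde\Omega}
\newcommand{\adel}{\overline\partial}
\newcommand{\exd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\vol}{vol}

\title{A Realisation Theorem for Noncommutative K\"ahler Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

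\begin{document}

\begin{abstract}
Noncommutative Hodge theory shows that the cohomology ring of a K\"ahler structure satisfies Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations. We prove a converse. If $H$ is any connected graded-commutative algebra with these three properties, then $H\otimes H^\bullet(\CP^1)$ is the cohomology ring of a positive definite K\"ahler structure whose Dolbeault--Dirac operator has compact resolvent. Without raising the dimension, $H$ is realised over a finite-dimensional $C^*$-algebra, up to additional primitive classes in the middle degree. If all classes of $H$ have type $(p,p)$, it is realised exactly, over a finite set. This applies to the Chow ring of every matroid and to the coinvariant algebra of every finite Coxeter group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology ring of a compact K\"ahler manifold satisfies Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations. We call a connected graded-commutative algebra with these properties a \emph{K\"ahler algebra}. Deciding which K\"ahler algebras come from manifolds is part of the construction problem of K\"ahler geometry \cite{Sim}, and many further obstructions are known \cite{Sch,V2}. At the same time, important K\"ahler algebras arise with no manifold in sight: from non-rational polytopes \cite{McM}, from non-crystallographic Coxeter groups \cite{EW}, and from non-realisable matroids \cite{AHK}. One may ask whether a wider notion of K\"ahler manifold accounts for all of them.

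A candidate is the notion of a noncommutative K\"ahler structure, due to \'O Buachalla \cite{OB}. \'O Buachalla, \v S\v tov\'\i\v cek and van Roosmalen \cite{OSV} established Hodge decomposition, the Nakano identities and Kodaira vanishing for such structures, with no assumption of symmetry. The principal examples, however, are deformations of classical spaces, namely the irreducible quantum flag manifolds \cite{OB,Mat} and cocycle twists \cite{BG}. It has not been clear how far beyond these the theory reaches, or whether its axioms impose further conditions on cohomology. The goal of this paper is to show that, stably, they impose none: \emph{every K\"ahler algebra, once multiplied by a projective line, is the cohomology ring of a noncommutative K\"ahler structure.}

We also give realisations which keep the dimension fixed and in which the whole algebra of forms is finite-dimensional. These are exact outside the middle degree in general, and exact in all degrees for the three combinatorial families above. Moreover, they carry positive vector bundles in the sense of \cite{OSV}.

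The difficulty lies in a single axiom. A K\"ahler algebra with zero differential has every property of a K\"ahler structure except that of being generated by functions and their differentials. So one must add enough functions to generate all the given classes, while preserving the Hodge--Riemann relations on forms and creating no new cohomology. We proceed in two steps. First we show that every K\"ahler algebra is the ring of invariants of a finite group $\Gamma$ acting on a K\"ahler algebra $U$ generated in degree one. Then we remove the non-invariant classes of $U$. For this we use a quantum sphere on which $\Gamma$ acts freely, something which no classical sphere allows. The unwanted classes form non-trivial flat bundles over the quotient, and these have no cohomology. In finite dimensions, the role of the sphere is taken by an algebraic form of degeneration to the normal cone.

Several ingredients have precedents. The quantum sphere is obtained from the Podle\'s sphere through the monoidal equivalences of Bichon, De Rijdt and Vaes \cite{BRV}; deformations of this kind were applied to spectral triples by De Sadeleer \cite{DS} and related to Cuntz--Pimsner algebras by Habbestad and Neshveyev \cite{HN}. The first step is an algebraic version of the comparison between sampling with and without replacement \cite{DF}. The complex used in finite dimensions is modelled on the first page of Steenbrink's weight spectral sequence \cite{St}. Finite-dimensional K\"ahler geometry in complex dimension one appears in the lozenge algebras of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}; see also the work of Joardar and Rahaman on finite graphs \cite{JR}.

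Three limitations should be noted. We do not know whether a general K\"ahler algebra can be realised with no stabilisation at all. The complex structures we construct are in general not factorisable. Finally, the Hodge--Riemann relations for $H$ are an input, so we do not obtain new proofs of them.

\medskip

The paper is organised as follows. In \S\ref{sec:prelim} we fix definitions and prove three elementary lemmas on polarisations. In \S\ref{sec:cover} we construct the algebra $U$. In \S\ref{sec:stable} we prove the main result (Theorem \ref{thm:stable} in the text). By a \emph{compact K\"ahler space} we mean a positive definite K\"ahler structure with closed integral, discrete spectrum and Hodge decomposition; see Definition \ref{def:space}.

\begin{theorem}[Stable realisation]
For every K\"ahler algebra $H$ of dimension $n\ge1$ there is a compact K\"ahler space of dimension $n+1$ whose cohomology ring, with its Hodge decomposition and K\"ahler class, is $H\otimes H^\bullet(\CP^1)$.
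\end{theorem}

In \S\ref{sec:cone} we introduce normal cone algebras, and in \S\ref{sec:finite} we use them to prove the following (Theorems \ref{thm:tate} and \ref{thm:finite} and Proposition \ref{prop:positive} in the text).

\begin{theorem}[Finite-dimensional realisation]
For every K\"ahler algebra $H$ of dimension $n\geq 1$ there is a compact K\"ahler space $\Om$ of dimension $n$, with $\dim_\bC\Om<\infty$, which admits a positive vector bundle and has cohomology ring $H\oplus V$. Here $V$ is concentrated in degree $n$ and is annihilated by $H^{>0}$. If all classes of $H$ have type $(p,p)$, one can take $V=0$ and $\Om^0$ commutative.
\end{theorem}

Finally, in \S\ref{sec:examples} we treat the motivating examples.

\section{Preliminaries}\label{sec:prelim}

All algebras are complex and unital, and tensor products obey the Koszul sign rule. A bigraded $*$-algebra has a conjugate-linear involution which exchanges the bidegrees $(a,b)$ and $(b,a)$ and satisfies $(\alpha\beta)^*=(-1)^{|\alpha||\beta|}\beta^*\alpha^*$. A map is \emph{real} if it commutes with $*$. For $\alpha$ of bidegree $(a,b)$ and degree $k=a+b$, put
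\[
\sigma(\alpha)=(-1)^{k(k-1)/2}\,i^{a-b}.
\]
In a tensor product we then have
\begin{equation}\label{eq:sign}
\sigma(\alpha\otimes\beta)\,(\alpha\otimes\beta)(\alpha\otimes\beta)^*=\sigma(\alpha)\alpha\alpha^*\otimes\sigma(\beta)\beta\beta^*.
\end{equation}

\subsection{K\"ahler structures}

We follow \cite{OB,OSV}. A \emph{differential $*$-calculus} is a differential graded $*$-algebra $\Om$, with real differential, which is generated by $\Om^0$ and $\exd\Om^0$. A \emph{complex structure} is a bigrading for which $\exd=\partial+\adel$ has components of bidegrees $(1,0)$ and $(0,1)$. A \emph{K\"ahler structure of dimension $n$} on a calculus of top degree $2n$ consists of a complex structure and a closed central real $(1,1)$-form $\kappa$ such that $\kappa^{n-k}\colon\Om^k\to\Om^{2n-k}$ is bijective for $0\le k\le n$. A form of degree $k\le n$ is \emph{primitive} if $\kappa^{n-k+1}$ annihilates it. The map $\vol\colon\Om^{2n}\to\Om^0$ is inverse to $b\mapsto b\kappa^n/n!$.

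In this paper $\Om^0$ is always dense in a $C^*$-algebra, and positivity is understood there. The structure is \emph{positive definite} if $\sigma(\alpha)\vol(\alpha\alpha^*\kappa^{n-k})$ is positive and non-zero for each non-zero bihomogeneous primitive $k$-form $\alpha$. A faithful state $\mathbf f$ gives an integral $\mathbf f\circ\vol$, called \emph{closed} if it vanishes on exact forms. In that case $\Om$ carries the Hodge inner product, $\adel$ has an adjoint, and we have the Laplacian $\Delta=(\adel+\adel^\dagger)^2$; see \cite[\S5]{OSV}.

\begin{definition}\label{def:space}
A \emph{compact K\"ahler space} is a positive definite K\"ahler structure, together with a faithful state whose integral is closed, such that
\begin{enumerate}
\item the Hilbert space completion of $\Om$ has an orthonormal basis of eigenforms of $\Delta$ lying in $\Om$, with only finitely many below any given eigenvalue;
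\item $\Om=\ker\Delta\oplus\Delta\Om$.
\end{enumerate}
\end{definition}

Both conditions hold for the smooth forms on a compact K\"ahler manifold. They are automatic if $\dim_\bC\Om<\infty$, and then the structure is also diagonalisable in the sense of \cite{OSV}. By the K\"ahler identities \cite[Theorem 7.6]{OSV}, the operator $2\Delta$ is the Laplacian of $\exd$ and commutes with $\kappa$. So by (2) both the de Rham and the Dolbeault cohomology are identified with $\ker\Delta$. In particular $H^\bullet(\Om)$ satisfies Poincar\'e duality, hard Lefschetz and the Hodge--Riemann relations.

\subsection{Polarised complexes and K\"ahler algebras}

A \emph{paired complex} of dimension $n$ is a finite-dimensional $\mathbb N_0^2$-graded space $N$ with an involution as above, a real differential $\exd=\partial+\adel$, and a real graded-symmetric bilinear form. The form pairs bidegree $(a,b)$ with $(n-a,n-b)$ and satisfies $(\exd\alpha,\beta)=-(-1)^{|\alpha|}(\alpha,\exd\beta)$. We write $[N]$ for the quotient of $N$ by the radical of the form.

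The basic example is a differential bigraded $*$-algebra with a real closed graded trace $\int$ supported in bidegree $(n,n)$, where $(\alpha,\beta)=\int\alpha\beta$. Here the radical is a differential $*$-ideal, so $[N]$ is again such an algebra.

\begin{definition}
Let $\kappa$ be a real symmetric operator on $N$, of bidegree $(1,1)$, commuting with $\exd$. We say that $\kappa$ \emph{polarises} $N$ if the form is non-degenerate, the maps $\kappa^{n-k}\colon N^k\to N^{2n-k}$ are bijective, and $\sigma(\alpha)(\alpha,\kappa^{n-k}\alpha^*)>0$ for each non-zero bihomogeneous primitive $\alpha\in N^k$.

A \emph{K\"ahler algebra} is a graded-commutative algebra $H$ as in the basic example, with $H^0=\bC$ and $\exd=0$, polarised by an element $\kappa\in H^{(1,1)}$.
\end{definition}

By Lefschetz decomposition, a polarised complex is a sum of \emph{strings} $\bC[\kappa]p$, with $p$ primitive, which are orthogonal for the sesquilinear form $(\alpha,\beta^*)$. Each string is a shifted copy of $H^\bullet(\CP^{n-|p|})$.

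\begin{lemma}\label{lem:finite}
Let $\Om$ be a finite-dimensional differential $*$-calculus with a complex structure and a real closed graded trace. If a closed central real $(1,1)$-form $\kappa$ polarises $\Om$, then $\Om$ is a compact K\"ahler space.
\end{lemma}

\begin{proof}
The functional $\mathbf f(b)=\int b\kappa^n/\int\kappa^n$ is a faithful positive trace. Hence $\Om^0$ is a $C^*$-algebra, and $\mathbf f\circ\vol$ is a positive multiple of $\int$. Let $\alpha\neq0$ be bihomogeneous and primitive, and put $g=\sigma(\alpha)\vol(\alpha\alpha^*\kappa^{n-k})$. For $b\in\Om^0$ the form $b\alpha$ is primitive, so $\mathbf f(bgb^*)\ge0$, with strict inequality for $b=1$. Thus $g$ is positive and non-zero.
\end{proof}

\begin{lemma}\label{lem:open}
Let the form and the operator $\kappa$ on $N$ vary continuously with a parameter, and suppose that $[N]$ is polarised at some value of it. If the radical has constant dimension near this value, then $[N]$ is polarised near this value. The dimension hypothesis holds if, at the given value, the radical vanishes in degrees $\le n$.
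\end{lemma}

\begin{proof}
A fixed bigraded $*$-stable complement of the radical identifies all nearby quotients. Bijectivity of the Lefschetz maps is an open condition. The primitive subspaces are then kernels of surjections, so they vary continuously, and positivity on them is open. Finally, vanishing of the radical in degrees $\le n$ is open, and it determines $\dim[N]$ by duality.
\end{proof}

Let $t$ be a real variable of bidegree $(1,1)$. Consider a bigraded $\bC[t]$-module $F$ with an involution and a $\bC[t]$-valued real graded-symmetric form of degree zero. We call $F$ \emph{standard} if it has a finite bihomogeneous basis such that
\[
\sigma(u)(u,u^*)=t^{|u|},\qquad (u,v^*)=0\quad\text{for distinct basis elements }u,v.
\]
By \eqref{eq:sign}, tensor products of standard modules are standard.

\begin{lemma}\label{lem:standard}
If $t$ polarises $N$ and $F$ is standard, then $t$ polarises $[N\otimes_{\bC[t]}F]$, and the radical of $N\otimes_{\bC[t]}F$ vanishes in degrees $\le n$.
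\end{lemma}

\begin{proof}
The subspaces $\bC[t]p\otimes u$ are orthogonal for the sesquilinear form. Put $k=|p|+|u|$. The element $t^jp\otimes u$ lies in the radical exactly when $j>n-k$, and then its degree exceeds $n$. For $k\le n$ what remains is a string running from degree $k$ to degree $2n-k$, and it has the correct sign by \eqref{eq:sign}.
\end{proof}

\section{Galois covers of K\"ahler algebras}\label{sec:cover}

From now on $H$ is a K\"ahler algebra of dimension $n\ge1$, and $t$ acts on it as $\kappa$. By an \emph{exterior algebra} we mean the free graded-commutative $*$-algebra on finitely many elements of bidegree $(1,0)$ and their conjugates. In this section we present $H$ in terms of such an algebra. The integer $m$ below will only be needed in \S\ref{sec:finite}.

\begin{proposition}\label{prop:cover}
Let $m\ge1$. There exist an exterior algebra $\Lambda$, a finite group $\Gamma$ acting on it, and a surjective homomorphism of bigraded $*$-algebras $\chi\colon\Lambda^\Gamma\to H$, with the following property. Put $T(\lambda)=\chi\big(|\Gamma|^{-1}\sum_\gamma\gamma\lambda\big)$, and give $H\otimes\Lambda^{\otimes m}$ the trace
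\[
h\otimes\lambda_1\otimes\dots\otimes\lambda_m\mapsto\int h\,T(\lambda_1)\cdots T(\lambda_m).
\]
Then $\kappa$ polarises $U_m=[H\otimes\Lambda^{\otimes m}]$.
\end{proposition}

\begin{proof}
Let $A_1$ be the exterior algebra on $z,z^*$. Define $\psi_0\colon A_1\to\bC[t]$ by $\psi_0(1)=1$, $\psi_0(z)=\psi_0(z^*)=0$ and $\psi_0(izz^*)=t$. The form $\psi_0(ab)$ on $\bC[t]\otimes A_1$ is standard, with basis $1,\,z,\,z^*,\,izz^*-t$. Put $A=A_1^{\otimes g}$ and extend $\psi_0$ multiplicatively over the factors. By Lemmas \ref{lem:standard} and \ref{lem:open},
\begin{equation}\label{eq:near}
\kappa\text{ polarises }[H\otimes A^{\otimes nm}]\text{ for every real trace close to }h\otimes a\mapsto\textstyle\int h\,\psi_0^{\otimes nm}(a).
\end{equation}

Take $g$ large enough that there is a real bigraded linear surjection $\psi_1\colon A^{>0}\to H^{>0}$, and set $\psi_1(1)=0$. The map $\psi=\psi_0+\mu\psi_1\colon A\to H$ is surjective for all but finitely many real $\mu$. Fix such a $\mu$, so small that the trace defined by $\psi^{\otimes nm}$ lies in the interior of the set allowed by \eqref{eq:near}.

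Now let $\Lambda=A^{\otimes\ell}$ and $\Gamma=S_\ell$, where $\ell\ge2n$. For $a\in A^{>0}$, write $a^{(j)}$ for $a$ placed in slot $j$, and put $p(a)=\sum_ja^{(j)}$. The sums over distinct slots
\[
s(a_1,\dots,a_r)=\sum_{j_1,\dots,j_r\text{ distinct}}a_1^{(j_1)}\cdots a_r^{(j_r)}
\]
identify $\Lambda^\Gamma$ with $\bigoplus_{r\le\ell}\operatorname{Sym}^r(A^{>0})$. By inclusion--exclusion, $s(a_1,\dots,a_r)$ equals $p(a_1)\cdots p(a_r)$ plus a combination of shorter products of power sums, with coefficients independent of $\ell$. Hence the power sums generate $\Lambda^\Gamma$, and they do so freely in degrees $\le\ell$. Since $H$ vanishes above degree $2n$, there is a unique $*$-homomorphism $\chi$ with $\chi(p(a))=\ell\,\psi(a)$. It is surjective, and for $r\le n$,
\[
T\big(a_1^{(1)}\cdots a_r^{(r)}\big)=\frac{\chi(s(a_1,\dots,a_r))}{\ell(\ell-1)\cdots(\ell-r+1)}\longrightarrow\psi(a_1)\cdots\psi(a_r)\qquad(\ell\to\infty).
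\]
Let $D=H\otimes A^{\otimes nm}$ be the subalgebra of $H\otimes\Lambda^{\otimes m}$ given by the first $n$ slots of each copy of $\Lambda$. By \eqref{eq:near} we can fix $\ell$ such that $\kappa$ polarises $[D]$.

The group $G=\Gamma^m$ acts on $U_m$, preserving $\kappa$ and the trace. Let $G_0=(S_{\ell-n})^m$ be the subgroup fixing the chosen slots. For $\lambda\in\Lambda^\Gamma$ we have $T(\lambda\lambda')=\chi(\lambda)T(\lambda')$, so
\begin{equation}\label{eq:identify}
\lambda=\chi(\lambda)\text{ in }U_m,\text{ for $\lambda$ in any of the copies of }\Lambda^\Gamma.
\end{equation}
The $G_0$-invariants of $H\otimes\Lambda^{\otimes m}$ are generated by $D$ and the power sums. Therefore $U_m^{G_0}$ is the image of $D$. The form is non-degenerate on $U_m^{G_0}$ by averaging, so $U_m^{G_0}=[D]$ is polarised.

A monomial of degree $k\le n$ occupies at most $n$ slots, so it is fixed by a conjugate of $G_0$. It follows that every non-zero $G$-submodule of $U_m^k$ contains a non-zero $G_0$-fixed vector. The kernel of $\kappa^{n-k}$ on $U_m^k$ is a submodule without such a vector, so it is zero, and hard Lefschetz follows by duality. Similarly, each bihomogeneous primitive subspace splits into two submodules, on which the Hodge--Riemann form is respectively positive definite and negative semi-definite. The second has no non-zero $G_0$-fixed vector, so it is zero.
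\end{proof}

\begin{corollary}\label{cor:cover}
There is a K\"ahler algebra $U$ of dimension $n$, generated in degree one, and a finite group $\Gamma$ acting on it, such that $U^\Gamma=H$ as K\"ahler algebras.
\end{corollary}

\begin{proof}
Take $U=U_1$. The map $H\to U$ is injective by Poincar\'e duality. By \eqref{eq:identify} its image is $U^\Gamma$, and since $\chi$ is surjective, $U$ is a quotient of $\Lambda$.
\end{proof}

\section{Twisted Podle\'s spheres and stable realisation}\label{sec:stable}

Fix $U$ and $\Gamma$ as in Corollary \ref{cor:cover}, and a basis $(w_j)$ of $U^1$ consisting of real elements. We construct a quantum sphere with a free action of $\Gamma$, and then form a twisted product of its calculus with $U$.

\subsection{The sphere}

Consider the indices $a=(\gamma,j,\pm)$, for $\gamma\in\Gamma$, to which we assign the \emph{frequencies} $w_a=\pm\gamma w_j$. The group $\Gamma$ permutes them freely. We add a positive number of pairs of $\Gamma$-fixed indices of frequency zero, and call one of these pairs $0,0'$. Write $a\mapsto a'$ for the involution exchanging the members of each pair, so that $w_{a'}=-w_a$. Choose $\Gamma$-invariant signs with $\varepsilon_{a'}=-\varepsilon_a$. Let $\nu$ be the number of indices, and define $0<q<1$ by $q+q^{-1}=\nu$. By adding fixed pairs we can make $q$ as small as we wish. The constants in the estimates $O(q)$ below do not depend on the number of these pairs.

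Let $P$ be the $*$-algebra generated by the entries of a unitary $\nu\times2$ matrix with columns $(x_a)$ and $(y_a)$, subject to $x_a=q^{1/2}\varepsilon_ay_{a'}^*$. Putting $s_a=y_a^*$, we have
\begin{equation}\label{eq:cuntz}
\sum_ax_a^*x_a=\sum_as_as_a^*=1,\qquad\sum_ax_ax_a^*=q,\qquad s_a^*s_b=\delta_{ab}-x_ax_b^*.
\end{equation}
This is the linking algebra between $SU_q(2)$ and a free orthogonal quantum group. We use the following facts from \cite[\S\S3 and 5]{BRV}. The algebra $P$ is non-zero, and $SU_q(2)$ acts on it ergodically, each row $(x_a,y_a)$ spanning a fundamental representation. The invariant state $\mathbf h$ is faithful. The spectral subspace $P_l$ of spin $l$ is spanned by the entries of a unitary matrix of size at most $\nu^{2l}\times(2l+1)$, and these entries satisfy Schur orthogonality relations. Consequently there is a constant $C$ such that, for the $C^*$-norm defined by $\mathbf h$,
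\begin{equation}\label{eq:growth}
\dim P_l\le C^l,\qquad\|p\|\le C^l\,\mathbf h(pp^*)^{1/2}\quad(p\in P_l).
\end{equation}
In particular the projection onto $P_l$ has norm at most $C^l$. From \eqref{eq:cuntz} we get $\|s_a\|\le1$ and $s_a^*s_b=\delta_{ab}+O(q)$.

The algebra $P$ has two gradings. The first is by \emph{weight}, with $x_a$ and $s_a$ of weight $1$. It is a strong grading by \eqref{eq:cuntz}. The second is by frequency, with $x_a$ and $y_a$ of frequency $w_a$. The frequency grading and the action of $\Gamma$ commute with $SU_q(2)$ and preserve $\mathbf h$.

Let $\cP^{(k)}$ be the space of series $\sum_lp_l$, with $p_l\in P_l$ of weight $k$, such that $\sum_lR^l\|p_l\|<\infty$ for all $R>0$. Since $P_lP_{l'}$ involves only spins $\le l+l'$, the sum $\cP=\bigoplus_k\cP^{(k)}$ is a $*$-algebra. Our sphere is $\cB=\cP^{(0)}$.

\begin{lemma}\label{lem:inverse}
Let $r$ be a square matrix over $P$ whose entries $r_{ij}$ have weights of the form $k_i-k_j$. If $\|r\|<1$, then $1-r$ is invertible over $\cP$.
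\end{lemma}

\begin{proof}
Fix $\|r\|<\rho<1$, and apply the $u$-th power of the Casimir element of $U_q(\mathfrak{su}_2)$ to the entries of $r^k$. By the twisted Leibniz rule we obtain $O(k^{2u})$ terms, each with at most $2u$ differentiated factors. The twisting conjugates each run of undifferentiated factors by one of finitely many scalar diagonal matrices. So the result has norm at most $C_uk^{2u}\rho^k$. The Casimir acts on $P_l$ by a scalar of order $q^{-2l}$. Hence the spin $l$ component of $r^k$ has norm at most $C'_u\,C^lq^{2lu}k^{2u}\rho^k$. As $u$ is arbitrary, the Neumann series has entries in $\cP$.
\end{proof}

The next lemma says that the action of $\Gamma$ on $\cB$ is free.

\begin{lemma}\label{lem:free}
Every $\Gamma$-equivariant left $\cB$-module is generated by its invariants.
\end{lemma}

\begin{proof}
Work in $\cP\rtimes\Gamma$, regarded as an algebra of matrices over $\cP$, and put $e=|\Gamma|^{-1}\sum_\gamma\gamma$. The last relation in \eqref{eq:cuntz} gives
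\[
\sum_a(x_aex_a^*+y_aey_a^*)=\frac1{|\Gamma|}\sum_\gamma\#\{a:\gamma a=a\}\,\gamma=2\dim U^1+\nu_0e,
\]
where $\nu_0$ is the number of added indices. The right-hand side is at least $2$, while $0\le\sum_ax_aex_a^*\le q$. By Lemma \ref{lem:inverse}, the element $z=\sum_ay_aey_a^*$ is invertible in $\cB\rtimes\Gamma$. Therefore
\[
1=\sum_by_b^*z^{-1}zy_b=\sum_{a,b}(y_b^*z^{-1}y_a)\,e\,(y_a^*y_b)\in\cB e\cB,
\]
and the statement follows.
\end{proof}

\subsection{The calculus}

Recall the two-dimensional calculus of the Podle\'s sphere \cite{Maj,OB}. Its $0$-forms are the elements of weight $0$ in $\bC_q[SU_2]$. Its two bimodules of $1$-forms are the elements of weight $\pm2$, and its $2$-forms are freely generated by a central K\"ahler form $\kappa_0$. Up to constants, the wedge product is multiplication and the two differentials are the raising and lowering operators. This K\"ahler structure is positive definite, with closed integral. Its Laplacian acts in spin $l$ as a fixed positive multiple of $[l]_q[l+1]_q$.

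These formulas involve only the product and the action of $U_q(\mathfrak{su}_2)$. So they also define a differential $*$-algebra $\Om_\cB$ over $\cB$, with the same Laplacian eigenvalues. Put
\[
\wOm=\Om_\cB\otimes U,\qquad\exd(\omega\otimes u)=\exd\omega\otimes u+(-1)^{|\omega|}\,\omega\otimes iwu\quad\text{for $\omega$ of frequency }w.
\]
The frequencies in spin $l$ have size $O(l)$, so by \eqref{eq:growth} this formula extends to series. Frequency is additive under products and changes sign under $*$. Hence $\exd$ is a real derivation of square zero, with components of bidegrees $(1,0)$ and $(0,1)$. It commutes with the diagonal action of $\Gamma$, and we define
\[
\Om=\wOm^\Gamma.
\]

\begin{proposition}\label{prop:generation}
If $q$ is sufficiently small, then $\Om$ is a differential $*$-calculus over $\cB^\Gamma$.
\end{proposition}

\begin{proof}
Let $L=\cB\cdot\exd(\cB^\Gamma)$. It suffices to show that $L=\wOm^1$. Indeed, $\wOm$ is generated in degrees $\le1$, so it then follows by induction that $\wOm^k=\cB\cdot\exd(\cB^\Gamma)\cdots\exd(\cB^\Gamma)$, and we can average over $\Gamma$.

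As a $\cB$-bimodule, $\wOm^1$ is the weight zero part of the $\cP$-bimodule
\[
\cE=\cP\omega_+\oplus\cP\omega_-\oplus(\cP\otimes U^1),
\]
where $\omega_\pm$ are central symbols of weight $\mp2$. The raising operator kills $x_a$ and sends $x_b^*$ to a multiple of $s_b$. The lowering operator kills $x_b^*$ and sends $x_a$ to a multiple of $s_a^*$. So after rescaling $\omega_\pm$, the invariant functions $x_{0'}x_0^*$ and $x_0x_{0'}^*$ have differentials
\[
X_1=\pm s_0^2\,\omega_+\pm(s_{0'}^*)^2\,\omega_-,\qquad X_2=\pm s_{0'}^2\,\omega_+\pm(s_0^*)^2\,\omega_-.
\]
Put $v=s_0^2$, an invariant element of weight $2$. Then
\[
(s_0^*)^4X_1v=\pm\omega_++O(q),\qquad X_2v=\pm s_{0'}^2s_0^2\,\omega_+\pm\omega_-+O(q).
\]
After one row operation, Lemma \ref{lem:inverse} shows that the left module $\cP Lv$ contains $\omega_+$ and $\omega_-$. Next consider the invariant functions $f_j=\sum_\gamma s_{(\gamma,j,+)}^2(s_0^*)^2$. Modulo $\cP\omega_+\oplus\cP\omega_-$ we have
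\[
(s_{(1,j,+)}^*)^2\,(\exd f_j)\,v=-2i\,(1\otimes w_j)+O(q).
\]
A second application of Lemma \ref{lem:inverse} gives $\cP Lv=\cE$.

Let $Z=(\cP^{(-2)})^\Gamma$. Lemma \ref{lem:free} gives $\cB Z=\cP^{(-2)}$, and since the grading is strong, $\cP Z=\cP$. Moreover $vZ\subseteq\cB^\Gamma$, and $L\cB^\Gamma\subseteq L$ by the Leibniz rule. Hence
\[
\cE=\cE Z=\cP LvZ\subseteq\cP L.
\]
Taking weight zero parts, we obtain $\wOm^1=L$.
\end{proof}

\subsection{The stable realisation theorem}

\begin{theorem}[Stable realisation]\label{thm:stable}
For $q$ sufficiently small, $\Om$ is a compact K\"ahler space of dimension $n+1$, with K\"ahler form $\kappa_0+\kappa$ and state $\mathbf h$. Its harmonic forms constitute the subalgebra $(\bC\oplus\bC\kappa_0)\otimes H$, so that
\[
H^\bullet(\Om)\cong H\otimes H^\bullet(\CP^1)
\]
as K\"ahler algebras, up to normalisation of the trace.
\end{theorem}

\begin{proof}
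Write $\wOm$ as the sum of
\[
\cB\otimes H^\bullet(\CP^1)\otimes U,\qquad\Om_\cB^{(1,0)}\otimes U,\qquad\Om_\cB^{(0,1)}\otimes U.
\]
These summands are orthogonal for $\vol(\alpha\beta^*)$. On the first, $\kappa_0+\kappa$ acts through the K\"ahler algebra $H^\bullet(\CP^1)\otimes U$, and on the other two it acts through $U$. This gives the Lefschetz isomorphisms. Expand a primitive $k$-form $\alpha$ in orthonormal bases of the primitive parts of these two algebras. Then $\sigma(\alpha)\vol(\alpha\alpha^*(\kappa_0+\kappa)^{n+1-k})$ is a positive combination of the elements $pp^*$, where $p\in\cP$ runs through the coefficients. So the structure is positive definite. The integral is closed because that of $\Om_\cB$ is closed and $\mathbf h$ vanishes on non-zero frequencies. All these properties pass to the invariants, which form a calculus by Proposition \ref{prop:generation}.

The part of $\wOm$ of spin $l$ and frequency $w$ is a tensor product of two finite-dimensional complexes of Hilbert spaces: the corresponding part of $\Om_\cB$, and $(U,iw)$. Its Laplacian is the sum of the Laplacians of the factors. It is therefore bounded below by a fixed positive multiple of $[l]_q[l+1]_q$. Each spin contributes a finite-dimensional space, so condition (1) of Definition \ref{def:space} holds. By \eqref{eq:growth}, the inverse of $\Delta$ on the positive spins preserves rapid decay, which gives condition (2).

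Finally $P_0=\bC$, so the spin zero part of $\Om$ is $(\bC\oplus\bC\kappa_0)\otimes U^\Gamma$, with zero differential. This is $\ker\Delta$, and $U^\Gamma=H$.
\end{proof}

\begin{remark}
The eigenvalues of $\Delta$ in spin $l$ are at least of order $q^{-2l}$, while the multiplicities grow at most exponentially. So the Dolbeault--Dirac operator of $\Om$ is finitely summable.
\end{remark}

\section{Normal cone algebras}\label{sec:cone}

We now turn to finite-dimensional constructions. In this section we describe an operation which adds functions to an algebra without changing its cohomology.

\subsection{Definition and cohomology}

Let $\Pi$ be the bigraded $*$-algebra generated by complementary projections $e_0,e_1$ and an element $\theta=e_1\theta e_0$ of bidegree $(1,0)$. The element $\xi=-i(\theta^*\theta+\theta\theta^*)$ is real and central, and $e_0,e_1,\theta,\theta^*$ is a basis of $\Pi$ over $\bC[\xi]$. The graded commutator with $\theta-\theta^*$ is a real differential, and
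\begin{equation}\label{eq:d}
\exd e_0=-\exd e_1=\theta+\theta^*,\qquad\exd\theta^*=-\exd\theta=i\xi.
\end{equation}
Since $\theta=e_1(\exd e_0)e_0$, the algebra $\Pi$ is a differential $*$-calculus over $\bC^2$.

Let $R$ be a commutative $*$-algebra concentrated in bidegrees $(p,p)$. Let $f\in R[\xi]$ be real, monic of degree $r\ge1$, and homogeneous of bidegree $(r,r)$. Put $c=f(0)$. For $g\in R[\xi]$, let $\rho(g)$ be the coefficient of $\xi^r$ in the remainder of $g$ modulo $\xi f$.

\begin{definition}
The \emph{normal cone algebra} of $f$ is $\cU_f=(R\otimes\Pi)/(f(\xi)e_0)$. We equip it with the $R$-linear map $\tau\colon\cU_f\to R$ which vanishes in odd degrees and satisfies
\[
\tau(ge_1)=c\,\rho(g),\qquad\tau(ge_0)=g(0)-c\,\rho(g).
\]
\end{definition}

The ideal is spanned over $R[\xi]$ by $fe_0$, $f\theta$, $f\theta^*$ and $\xi fe_1$. Since $\rho(fg)=g(0)$, the map $\tau$ is well defined. Since $\tau(\xi g)=0$, it is a graded trace, and it is closed because $\exd$ is inner. Note also that
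\begin{equation}\label{eq:support}
\tau(e_1\cU_f)\subseteq cR.
\end{equation}
Let $Q$ be the complex span of the elements $\xi^ke_1$, $\xi^k\theta$, $\xi^k\theta^*$, $\xi^{k+1}$, for $0\le k<r$. Then $\cU_f=R\oplus(R\otimes Q)$, and by \eqref{eq:d} the space $Q$ is an acyclic subcomplex.

\begin{lemma}\label{lem:quasi}
Let $N$ be a non-degenerate paired complex on which $R$ acts by symmetric operators, compatibly with $*$ and $\exd$. Then, as complexes of $R$-modules,
\[
[N\otimes_R\cU_f]=N\oplus\big((N/\ker c)\otimes Q\big).
\]
In particular, the inclusion of $N$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The trace vanishes on $Q$, so $1$ is orthogonal to $Q$. The matrix $(\rho(\xi^{k+l+1}))_{0\le k,l<r}$ has ones on the antidiagonal and zeros above it. Up to non-zero scalars, $c$ times this matrix is the pairing of the $\xi^ke_1$ with the $\xi^{l+1}$, and also that of the $\xi^k\theta$ with the $\xi^l\theta^*$. The elements $\xi^{k+1}$ pair trivially with each other. Together with \eqref{eq:support}, this shows that the Gram matrix of $Q$ is $c$ times a matrix which is invertible over $R$. So the radical is $(\ker c)\otimes Q$.
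\end{proof}

\subsection{Polarisation}

In a tensor product of normal cone algebras, we write $\xi_i$, $e_0^{(i)}$, $e_1^{(i)}$ for the elements of the $i$-th factor. The quotient by the radical may be formed one factor at a time.

\begin{proposition}\label{prop:polar}
Let $R=\bC[t]$ and $f_i=(\xi-t)^{r_i}$, for $i=1,\dots,m$. There is a $\delta_0>0$, depending only on $n$ and the $r_i$, with the following property. If $t$ polarises a complex $N$ of dimension $n$, then $t-\delta\sum_i\xi_i$ polarises $[N\otimes_R\cU_{f_1}\otimes_R\dots\otimes_R\cU_{f_m}]$ for $0<\delta<\delta_0$.
\end{proposition}

\begin{proof}
The statement does not involve the differential. Decomposing $N$ into strings and using \eqref{eq:sign}, we may assume that $N=H^\bullet(\CP^j)$ with $j\le n$. We reduce this case to the classical Hodge--Riemann relations.

Consider first one factor, and let $Z\subseteq\CP^j$ be a linear subspace of codimension $r$, empty if $r>j$. Degeneration to the normal cone of $Z$ \cite[\S5.1]{Ful} has two components: the blow-up $X_{00}$ of $\CP^j$ along $Z$, and the projective completion $X_{11}$ of the normal bundle of $Z$. They meet along the exceptional divisor $D$, and we put $X_{01}=X_{10}=D$. Let $\xi$ denote the class $[D]$ on $X_{00}$, the class $-[D]$ on $X_{11}$, and their common restriction on $D$. In each case $-\xi$ is ample relative to $\CP^j$.

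The normal bundle of $Z$ is $\mathcal O(1)^{\oplus r}$. So for $k\ge1$ the push-forward of $\xi^k$ from $X_{00}$ to $\CP^j$ is
\[
(-1)^{r-1}\binom{k-1}{r-1}t^k=-c\,\rho(\xi^k),
\]
and its push-forward from $X_{11}$ is the negative of this. Thus the push-forwards of $g(\xi)$ from $X_{00}$, $X_{11}$ and $D$ are respectively
\[
\tau(ge_0),\qquad\tau(ge_1),\qquad\tau(g\xi e_0)=\sigma(\theta^*)\tau(g\theta^*\theta)=\sigma(\theta)\tau(g\theta\theta^*).
\]

For $m$ factors, choose $Z_1,\dots,Z_m$ in general position. For $u,v\in\{0,1\}^m$, let $W_{uv}$ be the fibre product over $\CP^j$ of the varieties $X^{(i)}_{u_iv_i}$. It is empty, or smooth and projective of dimension $j-\#\{i:u_i\ne v_i\}$. It is obtained from a linear space by successively blowing up the preimages of transversal linear subspaces, and then forming projective bundles. Each centre is an iterated blow-up of the same kind. By induction, the blow-up and projective bundle formulas show that $H^\bullet(W_{uv})$ is generated by $t$ and the $\xi_i$.

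Our algebra is the sum of the blocks cut out by $\bigotimes_ie_{u_i}$ on the left and $\bigotimes_ie_{v_i}$ on the right. These are orthogonal for the sesquilinear form. Each is generated over $\bC[t,\xi_1,\dots,\xi_m]$ by a tensor product $\theta_{uv}$ of elements $e_0,e_1,\theta,\theta^*$. By transversality, the push-forward of $\prod_ig_i(\xi_i)$ from $W_{uv}$ is the product of the separate push-forwards. Hence by \eqref{eq:sign},
\[
\sigma(\theta_{uv})\int g\,\theta_{uv}\theta_{uv}^*=\int_{W_{uv}}g\qquad\text{for all }g\in\bC[t,\xi_1,\dots,\xi_m].
\]
So modulo the radical the block is $H^\bullet(W_{uv})\,\theta_{uv}$. The class $t-\delta\sum_i\xi_i$ is ample on every $W_{uv}$ for small $\delta>0$. The hard Lefschetz theorem and the Hodge--Riemann relations for these varieties \cite[\S3.3]{Huy} now give the result.
\end{proof}

\section{Finite-dimensional realisations}\label{sec:finite}

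\subsection{Algebras of Tate type}

We say that $H$ is of \emph{Tate type} if it is concentrated in bidegrees $(p,p)$. It need not be generated in bidegree $(1,1)$.

\begin{theorem}\label{thm:tate}
Every K\"ahler algebra $H$ of Tate type is the cohomology ring of a finite-dimensional compact K\"ahler space $\Om$, with K\"ahler class $\kappa$, such that $\Om^0$ is the algebra of functions on a finite set.
\end{theorem}

\begin{proof}
Take $R=H$, and choose a basis of $H^{>0}$ consisting of real elements $\alpha$ of bidegree $(r_\alpha,r_\alpha)$. For a real parameter $\mu$, let $f_1,\dots,f_m$ be a list in which each of the polynomials
\[
\xi-\kappa,\qquad(\xi-\kappa)^{r_\alpha}+\mu\alpha
\]
is repeated $n+1$ times. Put $\Om=[\cU_{f_1}\otimes_H\dots\otimes_H\cU_{f_m}]$, using the trace $\int\circ\,\tau^{\otimes m}$. By Lemma \ref{lem:quasi}, the algebra map $H\to\Om$ is a quasi-isomorphism, and
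\[
\Om=\bigoplus_{S\subseteq\{1,\dots,m\}}\Big(H\big/\ker\prod_{i\in S}f_i(0)\Big)\otimes\bigotimes_{i\in S}Q_i.
\]
At $\mu=0$, each product $\prod_Sf_i(0)$ is a power of $\kappa$ up to sign. By hard Lefschetz it is injective or surjective in each degree. Hence $\dim\Om$ is constant near $\mu=0$. By Proposition \ref{prop:polar} and Lemma \ref{lem:open}, we can fix $\delta>0$, and then $\mu\neq0$, such that $\kappa-\delta\sum_i\xi_i$ polarises $\Om$. This form is central, and it is cohomologous to $\kappa$ by \eqref{eq:d}.

By Lemma \ref{lem:finite}, it remains to show that the subalgebra $\Om'$ generated by $\Om^0$ and $\exd\Om^0$ is all of $\Om$. It contains each copy of $\Pi$, so we need only show that it contains $H$. Let $J$ be the set of the $n+1$ indices belonging to one polynomial. By \eqref{eq:support}, the $H$-valued trace of any multiple of $\prod_{i\in J}e_1^{(i)}$ is divisible by an element of degree greater than $2n$. So this product vanishes in $\Om$, and therefore
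\begin{equation}\label{eq:partition}
\text{the projections }e_0^{(i)},\ i\in J,\text{ generate the unit ideal of }\Om^0.
\end{equation}
For the polynomial $\xi-\kappa$ we have $\kappa e_0^{(i)}=\xi_ie_0^{(i)}\in\Om'$, so $\kappa\in\Om'$. For the others we then have $\mu\alpha e_0^{(i)}=-(\xi_i-\kappa)^{r_\alpha}e_0^{(i)}\in\Om'$, so $\alpha\in\Om'$.
\end{proof}

\subsection{The general case}

Let $\cU=\cU_{\xi-t}$, over $\bC[t]$, and let $I$ be the ideal generated by $e_0$. Then $\cU=\bC[t]\oplus I$, and $\xi$ acts on $I$ as $t$. The basis $e_0,\theta,\theta^*,\xi e_1$ shows that $I$ is standard. The basis $e_0,\theta,\theta^*,\xi$, together with \eqref{eq:d}, shows that $I$ is a contractible complex of $\bC[t]$-modules. We use this ideal to attach the cover of \S\ref{sec:cover} without affecting cohomology below the middle degree.

\begin{theorem}\label{thm:finite}
For every K\"ahler algebra $H$ of dimension $n\ge1$ there is a finite-dimensional compact K\"ahler space $\Om$ of dimension $n$ with $H^\bullet(\Om)=H\oplus V$. Here $H$ is a bigraded $*$-subalgebra, the K\"ahler class is $\kappa\in H$, and $V$ is concentrated in degree $n$ and annihilated by $H^{>0}$.
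\end{theorem}

\begin{proof}
Put $m=n+1$ and take $\Lambda$ and $T$ from Proposition \ref{prop:cover}. Let $z_1,\dots,z_k$ be a basis of $\Lambda^{(1,0)}$ over $\mathbb R$. Give $M_{k+1}(\Lambda)$ the differential $[\vartheta-\vartheta^*,-]$, where $\vartheta=\operatorname{diag}(0,z_1,\dots,z_k)$. On matrix units we have $\exd E_{j0}=(z_j-z_j^*)E_{j0}$. The elements $z_j-z_j^*$ span $\Lambda^1$, so $M_{k+1}(\Lambda)$ is a differential $*$-calculus over $M_{k+1}(\bC)$.

Let $Y=H\otimes M_{k+1}(\Lambda)$. Combining $T$ with the normalised matrix trace gives a closed $H$-linear graded trace $Y\to H$. If $Y^\circ$ is its kernel, then $Y=H\oplus Y^\circ$ is an orthogonal decomposition into subcomplexes. Consider the differential $*$-subalgebra
\[
\cW=H\oplus(Y\otimes_{\bC[t]}I)=(H\otimes_{\bC[t]}\cU)\oplus(Y^\circ\otimes_{\bC[t]}I)
\]
of $Y\otimes_{\bC[t]}\cU$, with the product trace. We define $\Om=[\cW^{\otimes_Hm}]$.

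The second decomposition of $\cW$ is orthogonal. So $\Om$ is the orthogonal sum, over $S\subseteq\{1,\dots,m\}$, of the subcomplexes
\[
\Om_S=[N_S\otimes_{\bC[t]}\cU^{\otimes(m-|S|)}],\qquad N_S=\big[\,[(Y^\circ)^{\otimes_H|S|}]\otimes_{\bC[t]}I^{\otimes|S|}\big].
\]
The complex $[(Y^\circ)^{\otimes_H|S|}]$ is an orthogonal summand of $[Y^{\otimes_Hm}]$, which is a matrix algebra over $U_m$. It is therefore polarised by $\kappa$, and by Lemma \ref{lem:standard} so is $N_S$. The central form $\kappa-\delta\sum_i\xi_i$ acts on $\Om_S$ as $(1-\delta|S|)\kappa-\delta\sum_{i\notin S}\xi_i$. By Proposition \ref{prop:polar}, it polarises $\Om$ for small $\delta>0$.

By Lemma \ref{lem:quasi}, the complexes $\Om_S$ and $N_S$ have the same cohomology. For $S=\emptyset$ this is $H$. For $S\ne\emptyset$, Lemma \ref{lem:standard} shows that $N_S$ agrees with a contractible complex in degrees $\le n$. So it has no cohomology below degree $n$, and by duality none above. Let $V$ be the sum of these middle cohomology groups. If $h\in H^{>0}$ and $v\in V$, then $hv$ has degree greater than $n$, so it lies in $H$. It is also orthogonal to $H$, so it is zero.

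Finally, let $\Om'$ be the subalgebra generated by $\Om^0$ and $\exd\Om^0$. It contains each copy of $\Pi$. For a scalar matrix $b$ we have $e_0\,\exd(b\otimes e_0)\,e_0=\exd b\otimes e_0$, so $\Om'$ also contains each copy of $M_{k+1}(\Lambda)\otimes e_0$. It remains to see that it contains $H$. Write $h\in H$ as $\chi(\lambda)$. As in \eqref{eq:identify}, we have $he_0^{(i)}=(\lambda\otimes e_0)^{(i)}$ in $\Om$, and this element lies in $\Om'$. As in \eqref{eq:partition}, the $n+1$ projections $e_0^{(i)}$ generate the unit ideal. Hence $h\in\Om'$, and Lemma \ref{lem:finite} applies.
\end{proof}

\subsection{Positive vector bundles}

Following \cite[Definition 8.2]{OSV}, an Hermitian holomorphic vector bundle is \emph{positive} if $i\nabla^2$ is multiplication by the K\"ahler form, where $\nabla$ is the Chern connection. The diagonalisability required there is automatic in finite dimensions.

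\begin{proposition}\label{prop:positive}
The spaces in Theorems \ref{thm:tate} and \ref{thm:finite} can be chosen to admit a non-zero positive vector bundle.
\end{proposition}

\begin{proof}
Let $\Om$ be such a space, with K\"ahler form $\kappa_1$. For small $\delta>0$, let $t$ act on it as $(1-\delta)\kappa_1$, and put $\widehat\Om=[\Om\otimes_{\bC[t]}\cU]$. This is a calculus, and $\widehat\Om^0$ is commutative if $\Om^0$ is. By Lemma \ref{lem:quasi} and Proposition \ref{prop:polar}, it has the same cohomology ring as $\Om$ and is polarised by $\widehat\kappa=(t-\delta\xi)/(1-\delta)$, which is cohomologous to $\kappa_1$.

Give the projective module $\widehat\Om^0e_0$ the Hermitian form $(a,b)\mapsto ab^*$ and the Hermitian connection $\nabla a=(\exd a)e_0$. By \eqref{eq:d},
\[
i\nabla^2e_0=-i(\exd e_0)(\exd e_0)e_0=-i\theta^*\theta=\xi e_0=\widehat\kappa e_0.
\]
The curvature has type $(1,1)$, so the $(0,1)$-part of $\nabla$ is a holomorphic structure, and $\nabla$ is its Chern connection.
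\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For $H=H^\bullet(\CP^1)$ a single normal cone algebra suffices. The calculus $[\cU_{\xi-\kappa}]$ lives on two points and has basis $e_0,\,e_1,\,\theta,\,\theta^*,\,\theta^*\theta,\,\theta\theta^*$. It is not factorisable, since $\Om^{(1,0)}\otimes_{\Om^0}\Om^{(0,1)}$ has dimension one while $\Om^{(1,1)}$ has dimension two.
\end{example}

\begin{corollary}
Each of the following algebras, after complexification, is the cohomology ring of a compact K\"ahler space over a finite set which admits a positive vector bundle:
\begin{enumerate}
\item the Chow ring of any loopless matroid;
\item the coinvariant algebra of any finite Coxeter group, including $H_3$, $H_4$ and $I_2(m)$;
\item the polytope algebra of any simple polytope, rational or not.
\end{enumerate}
\end{corollary}

\begin{proof}
These are K\"ahler algebras of Tate type by \cite{AHK}, \cite{EW} and \cite{McM} respectively. Apply Theorem \ref{thm:tate} and Proposition \ref{prop:positive}; in dimension zero, take a point.
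\end{proof}

\begin{remark}
Theorem \ref{thm:finite} applies to the cohomology ring of any compact connected K\"ahler manifold. This includes Voisin's manifolds, which do not have the homotopy type of a projective manifold \cite{V1}. By Proposition \ref{prop:positive}, the existence of a positive bundle places no restriction on $H$ in the noncommutative setting.
\end{remark}

\begin{remark}
None of the realisation theorems holds for ordinary manifolds. Real ternary cubic forms satisfying the Hodge index condition at some point form a non-empty open set, and each defines a K\"ahler algebra of Tate type and dimension three. Their $j$-invariants take uncountably many values. The $j$-invariant of a smooth cubic can be recovered from the real algebra underlying $H\oplus V$ or $H\otimes H^\bullet(\CP^1)$. Compact manifolds, on the other hand, have only countably many real cohomology rings.
\end{remark}

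\end{document}
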